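# Optimal regularity of the Fréchet function and uniqueness of Gibbs barycentres on Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every closed Riemannian manifold, the Fréchet function of a density of class $C^{0,\alpha}$, $0<\alpha\le 1$, is of class $C^{2,\alpha}$. This is optimal: for the uniform measure on a flat Klein bottle it is not three times differentiable. We also prove an explicit lower bound for its Hessian. It follows that Gibbs measures with a unique ground state have a unique barycentre at low temperature, on every complete manifold of bounded geometry. On closed manifolds we give an explicit temperature threshold of order $1/n$ in the dimension $n$, and we show that this order is optimal.

## 1. Introduction

Throughout, $M$ is a smooth, complete, connected Riemannian $n$-manifold without boundary, and $c(x,y)=d(x,y)^2/2$. The Fréchet function of a measure $\mu$ is
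$$F_\mu(y)=\int_M c(x,y)\,\mu(dx).$$
We write $F_p$ when $\mu=p\,\mathrm{vol}$. A *barycentre* of a probability measure $\mu$ is a global minimiser of $F_\mu$. For a continuous potential $U$ and $T>0$, the Gibbs measure is the probability measure $\pi_T\propto e^{-U/T}\mathrm{vol}$. Since $\pi_T$ has full support, the singularities of $c$ on the cut locus always enter $F_{\pi_T}$.

### Previous results

**Uniqueness.** Afsari [1] proved that the barycentre is unique for measures supported in a small enough ball (see Section 5). Uniqueness is also known for suitable radial densities on symmetric spaces [4].

For general potentials, the best result I know is that of Said [9, Propositions 2.2 and 2.3], following Said and Manton [10]. Let $M$ be a *simply connected compact symmetric space*, and let $U$ have a unique minimiser $x^*$, with two-sided quadratic bounds near $x^*$. Then $F_{\pi_T}$ is $C^2$, and below an explicit temperature $\pi_T$ has a unique barycentre, which is close to $x^*$. When the diameter and the parameters of $U$ are fixed, that temperature is $O((2/\pi)^{2n})$ [9, §2.7]. The first open problem of [9, Chapter 6] asks what happens on symmetric spaces that are not simply connected.

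**Regularity.** Hotz, Le and Wood [6] computed the Hessian of $F_\mu$ at a barycentre on a closed manifold, under volume and integrability hypotheses at the cut locus. Nakabayashi [7] gave a criterion for $C^{1,\alpha}$ regularity.

The best general result I know is due to Qiu, Yao and Yu [8, Proposition 1]. On any closed manifold, $F_\mu$ is $C^2$ near $y$ if $\mu$ has a continuous density near the cut locus of $y$. Their statement gives no modulus of continuity for the Hessian, and no bound for it in terms of curvature. In the limit theorems of [6, 7, 8], uniqueness of the barycentre is a hypothesis.

### New results

Hölder norms below are taken in fixed finite families of charts.

**Theorem A (optimal regularity).** Let $K\subset M$ be compact, and let $\Omega\subset M$ be open and relatively compact. There is $C<\infty$ such that the following hold for every bounded measurable $p$ vanishing outside $K$.

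1. $\|F_p\|_{C^{1,1}(\Omega)}\le C\|p\|_\infty$, and $F_p\in C^2$ if $p$ is continuous.
2. $\|F_p\|_{C^{2,\alpha}(\Omega)}\le C\|p\|_{C^{0,\alpha}}$ for $0<\alpha\le1$.

Moreover, for every $n\ge2$ there is a closed flat $n$-manifold on which the Fréchet function of the uniform measure is not three times differentiable.

For closed $M$, part 1 is essentially contained in [8]. Part 2 and its optimality are new. In particular, on a closed manifold $F_{\pi_T}$ has a Lipschitz Hessian whenever $U$ is Lipschitz.

The result localises as in [8]. If $M$ is closed and $\mu$ has a $C^{0,\alpha}$ density near the cut locus of $y$, then $F_\mu$ is $C^{2,\alpha}$ near $y$. To see this, split $\mu$ with a smooth cutoff. The part supported away from the cut locus contributes a function that is smooth near $y$.

For the remaining results we assume that, for some $\kappa\ge0$ and $0<r<\infty$,
$$-\kappa^2\le\sec\le\Big(\frac{\pi}{2r}\Big)^2,\qquad \operatorname{inj}(M)\ge 2r. \tag{G}$$
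Every closed manifold and every homogeneous space satisfies (G) for some $\kappa,r$. On a simply connected compact symmetric space one can take $\kappa=0$ and $r$ equal to the convexity radius.

Put $\sigma(t)=\sinh(t)/t$, with $\sigma(0)=1$. The inequality $\operatorname{Hess}F\ge a$ means that $(F\circ\gamma)''\ge a$ in distributions along every unit-speed geodesic $\gamma$.

**Theorem B (explicit semiconvexity).** Let $M$ be closed, of diameter $D$, and satisfy (G). If $0\le p\le\eta/\mathrm{vol}(M)$, then
$$\operatorname{Hess}F_p\ge-\Lambda\eta,\qquad \Lambda=5n\,(D/r)^2\,\sigma(2\kappa D).$$

**Theorem C (uniqueness).** Assume (G). Let $U$ be continuous, with $U\ge a\,d(o,\cdot)-b$ for some $o\in M$, $a>0$ and $b\in\mathbb R$. (This is automatic if $M$ is closed.) Suppose that all global minimisers of $U$ lie in the open ball $B(o,r)$.

Then, for all sufficiently small $T$, the function $F_{\pi_T}$ is $C^2$, the measure $\pi_T$ has a unique barycentre $\hat x_T$, and $\operatorname{Hess}F_{\pi_T}(\hat x_T)$ is positive definite. If $U$ has a single minimiser $x^*$, then $\hat x_T\to x^*$ as $T\to0$. The open ball cannot be replaced by the closed ball.

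**Theorem D (optimal order of the threshold).** Let $M$ be closed, of diameter $D$, and satisfy (G). Let $U$ be continuous, with unique minimiser $x^*$ and $U(x^*)=0$. For $0<\delta\le r/8$, put $U_\delta=\inf_{M\setminus B(x^*,\delta)}U$. Choose $0<\delta'\le\delta$ such that $U\le U_\delta/2$ on $B(x^*,\delta')$. If
$$T\le T_*:=\frac{U_\delta/2}{\,n\log\big(\sigma(\kappa D)D/\delta'\big)+\log\max\{4\Lambda,\,3D/\delta\}\,},$$
then $\operatorname{Hess}F_{\pi_T}\ge1/2$ on $B(x^*,3\delta)$, and $\pi_T$ has a unique barycentre, which lies in this ball.

With the other parameters fixed, $T_*$ has order $1/n$. This order cannot be improved, even on round spheres.

Thus Said's uniqueness theorem needs no simple connectivity, symmetry, compactness or quadratic behaviour of $U$. In particular, it has no counterexample of the kind sought in [9, Chapter 6]. Theorem D improves its threshold exponentially, even in the original setting.

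The last assertion of Said's theorem also carries over. An isometry preserving $U$ fixes the unique barycentre. So if $U$ has a single minimiser $x^*$, and the geodesic symmetry at $x^*$ is such an isometry, then $\hat x_T=x^*$ for small $T$.

### Method

We write $d$ or $c$ locally as a minimum of smooth functions, and replace the minimum by a soft minimum, whose derivatives are cumulants. This regularisation is standard. A related heat-kernel regularisation of Fréchet functions is studied in [2].

The main new ingredient is a three-point identity, Lemma 1. It shows that the third cumulant is a divergence in $x$, up to terms controlled by the Monge–Ampère mass of a convex function. No structure theory of the cut locus is used.

## 2. Soft minima

Let $Z$ be a compact metric space, and let $\nu$ be a probability measure on $Z$ with full support. Consider
$$S(x,y,z)=f(x,z)+h(y,z),$$
where $f$, $h$ and each of their derivatives in $x,y$ are bounded and continuous. Put
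$$u=\min_{z\in Z}S,\qquad u_\varepsilon=-\varepsilon\log\int_Ze^{-S/\varepsilon}\,d\nu .$$
The functions $u_\varepsilon$ are smooth, uniformly bounded and uniformly Lipschitz. They converge to $u$ locally uniformly as $\varepsilon\to0$.

Let $\mathbb E$ denote expectation for the probability measure proportional to $e^{-S(x,y,\cdot)/\varepsilon}\nu$. For any derivative $\partial$ in $x$ or $y$,
$$\partial\,\mathbb E\phi=\mathbb E\,\partial\phi-\varepsilon^{-1}\operatorname{Cov}(\phi,\partial S).\tag{1}$$
A prime denotes differentiation in $y$ along a fixed unit direction. Set
$$w=\nabla_xf,\qquad v=h',\qquad Q=\varepsilon^{-1}\operatorname{Cov}(w),$$
so that $Q$ is a positive semidefinite matrix. Repeated use of (1) gives
$$\nabla_xu_\varepsilon=\mathbb Ew,\qquad D_x^2u_\varepsilon=\mathbb E D_x^2f-Q,\tag{2}$$
$$u_\varepsilon'=\mathbb Ev,\qquad u_\varepsilon''=\mathbb Eh''-\varepsilon^{-1}\operatorname{Var}v,\tag{3}$$
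$$u_\varepsilon'''=\mathbb Eh'''-3\varepsilon^{-1}\operatorname{Cov}(h'',v)+\varepsilon^{-2}\,\mathbb E(v-\mathbb Ev)^3.\tag{4}$$

## 3. The third derivative

**Lemma 1.** Let $V\in C^2(\mathbb R^n)$ have bounded first and second derivatives. Given $w_1,w_2,w_3\in\mathbb R^n$, put $v_i=V(w_i)$ and
$$G_{ij}=\int_0^1\nabla V\big((1-t)w_i+tw_j\big)\,dt,$$
$$\Theta_{ijl}=(v_i-v_j)^2\big[v_i+v_j-2v_l-G_{ij}\cdot(w_i+w_j-2w_l)\big].$$
Suppose that $w_1,w_2,w_3$ lie on the unit sphere of an inner-product norm $|\cdot|_*$. Then
$$|\Theta_{123}+\Theta_{231}+\Theta_{312}|\le C\,|(w_2-w_3)\wedge(w_3-w_1)|^2 .$$
The constant $C$ depends only on $\|\nabla V\|_\infty$, $\|D^2V\|_\infty$ and the equivalence constants between $|\cdot|_*$ and $|\cdot|$.

*Proof.* Put $e_1=w_2-w_3$, $e_2=w_3-w_1$ and $e_3=w_1-w_2$. Let $a_1,a_2,a_3$ be the corresponding differences of the $v_i$. Then $\sum e_i=0$ and $\sum a_i=0$. Also $G_{ij}=G_{ji}$ and $v_i-v_j=G_{ij}\cdot(w_i-w_j)$.

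Let $H$ be the Hermite–Genocchi divided difference familiar from Kergin interpolation:
$$H=\int_{\substack{s,t\ge0\\ s+t\le1}}D^2V\big((1-s-t)w_1+sw_2+tw_3\big)\,ds\,dt .$$
It is a symmetric matrix, unchanged by permutations of the three points. The fundamental theorem of calculus gives
$$G_{il}-G_{ij}=H(w_l-w_j)\qquad\text{for }\{i,j,l\}=\{1,2,3\}.$$
The bracket in $\Theta_{123}$ therefore equals
$$2\big[v_1-v_3-G_{12}\cdot(w_1-w_3)\big]=2(G_{13}-G_{12})\cdot(w_1-w_3)=2H(e_1,e_2).$$
Sum cyclically, and substitute $e_3=-e_1-e_2$ and $a_3=-a_1-a_2$. This gives the identity
$$\begin{aligned}\Theta_{123}+\Theta_{231}+\Theta_{312}&=2\big[a_3^2H(e_1,e_2)+a_1^2H(e_2,e_3)+a_2^2H(e_3,e_1)\big]\\&=-2H(\Xi,\Xi),\end{aligned}\tag{5}$$
where $\Xi=a_1e_2-a_2e_1$.

Since $a_1=G_{23}\cdot e_1$ and $a_2=G_{23}\cdot e_2+H(e_2,e_3)$, we have
$$\Xi=(G_{23}\cdot e_1)e_2-(G_{23}\cdot e_2)e_1-H(e_2,e_3)\,e_1 .$$
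Hence $|\Xi|\le C|e_1\wedge e_2|+C|e_1||e_2||e_3|$.

Three distinct points of a unit sphere form a nondegenerate triangle with circumradius at most $1$. The product of the sides of a triangle is four times its area times its circumradius. Thus
$$|e_1|_*|e_2|_*|e_3|_*\le2|e_1\wedge e_2|_*,$$
and this also holds if two of the points coincide. So $|\Xi|\le C|e_1\wedge e_2|$, and (5) finishes the proof. ∎

**Proposition 2.** In the setting of Section 2, let $x$ and $y$ range over balls $X,Y\subset\mathbb R^n$. Assume:

* (a) $|w(x,z)|_x=1$, where the $|\cdot|_x$ are inner-product norms uniformly equivalent to $|\cdot|$;
* (b) $h(y,z)=\tilde h(x,y,w(x,z))$, where $\tilde h$ is smooth on $X\times Y\times\mathbb R^n$ with bounded derivatives.

Then there are a smooth vector field $A_\varepsilon$ and a smooth function $E_\varepsilon$ such that
$$u_\varepsilon'''=\operatorname{div}_xA_\varepsilon+E_\varepsilon,\qquad\int_X\big(|u_\varepsilon''|+|A_\varepsilon|+|E_\varepsilon|\big)\,dx\le C .$$
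The constant $C$ is independent of $\varepsilon$, of $y$, and of the direction of differentiation.

*Proof.* **Step 1: a Monge–Ampère bound.** We use Alexandrov's classical gradient-image argument. Choose $C_0\ge0$ with $D_x^2f\le C_0I$. By (2), the map
$$\Psi(x)=(1+C_0)x-\nabla_xu_\varepsilon(x,y)$$
has symmetric derivative $D\Psi\ge I+Q$. It is therefore injective on the ball $X$. Its image lies in a fixed bounded set. By change of variables,
$$\int_X\det(I+Q)\,dx\le\int_X\det D\Psi\,dx=|\Psi(X)|\le C.$$
Put $s_2(Q)=\frac12\big((\operatorname{tr}Q)^2-\operatorname{tr}Q^2\big)$. Since $Q\ge0$, it follows that
$$\int_X\big(1+\operatorname{tr}Q+s_2(Q)\big)\,dx\le C.\tag{6}$$

**Step 2: second cumulants.** Let $z_1,z_2,z_3$ be independent samples from the law defining $\mathbb E$. Write $v_i,w_i$ for the corresponding values of $v,w$.

Since $w$ does not depend on $y$, (b) gives $v=\tilde h'(x,y,w)$ and $h''=\tilde h''(x,y,w)$. Both are uniformly Lipschitz functions of $w$. Also $\mathbb E|w_1-w_2|^2=2\varepsilon\operatorname{tr}Q$. Hence
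$$\mathbb E(v_1-v_2)^2+|\operatorname{Cov}(h'',v)|\le C\varepsilon\operatorname{tr}Q.\tag{7}$$
By (3), $|u_\varepsilon''|\le C(1+\operatorname{tr}Q)$. The first two terms of (4) satisfy the same bound.

**Step 3: the third cumulant.** Use the notation of Lemma 1 with $V=\tilde h'(x,y,\cdot)$, and define
$$A_\varepsilon=-\frac1{2\varepsilon}\,\mathbb E\big[(v_1-v_2)^2G_{12}\big].$$
By (7), $|A_\varepsilon|\le C\operatorname{tr}Q$.

For fixed $z_1,z_2$, the numbers $v_i=h'(y,z_i)$ do not depend on $x$, and $G_{12}$ has a bounded $x$-derivative. Apply (1) to the product measure, and replace $\mathbb Ew$ by the independent sample $w_3$:
$$\operatorname{div}_xA_\varepsilon=-\frac{1}{2\varepsilon}\mathbb E\big[(v_1-v_2)^2\operatorname{div}_xG_{12}\big]+\frac{1}{2\varepsilon^2}\mathbb E\big[(v_1-v_2)^2G_{12}\cdot(w_1+w_2-2w_3)\big].$$
Centring $v$ and expanding shows that
$$2\,\mathbb E(v-\mathbb Ev)^3=\mathbb E\big[(v_1-v_2)^2(v_1+v_2-2v_3)\big].$$
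Consequently,
$$\frac{\mathbb E(v-\mathbb Ev)^3}{\varepsilon^2}-\operatorname{div}_xA_\varepsilon=\frac1{2\varepsilon}\mathbb E\big[(v_1-v_2)^2\operatorname{div}_xG_{12}\big]+\frac{\mathbb E\,\Theta_{123}}{2\varepsilon^2}.\tag{8}$$
By (7), the first term on the right is at most $C\operatorname{tr}Q$ in absolute value.

For the second term, write $\bar w_i=w_i-\mathbb Ew$. Then
$$(w_2-w_3)\wedge(w_3-w_1)=\bar w_1\wedge\bar w_2+\bar w_2\wedge\bar w_3+\bar w_3\wedge\bar w_1 .$$
The three summands are orthogonal in $L^2$, and each has mean square $2\varepsilon^2s_2(Q)$. Exchangeability, (a) and Lemma 1 now give
$$|\mathbb E\,\Theta_{123}|=\tfrac13\big|\mathbb E(\Theta_{123}+\Theta_{231}+\Theta_{312})\big|\le C\varepsilon^2s_2(Q).$$
By (4) and (8), the function $E_\varepsilon:=u_\varepsilon'''-\operatorname{div}_xA_\varepsilon$ satisfies
$$|E_\varepsilon|\le C\big(1+\operatorname{tr}Q+s_2(Q)\big).$$
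The proposition follows from (6). ∎

## 4. Proof of Theorem A

**Lemma 3.** Let $x_0\ne y_0$. There are coordinate balls $X\ni x_0$ and $Y\ni y_0$ on which
$$d(x,y)=\min_{z\in Z}\big(f(x,z)+h(y,z)\big),$$
with $f,h,Z$ satisfying the hypotheses of Proposition 2.

*Proof.* Choose $0<\varrho<\min\{\operatorname{inj}(y_0),d(x_0,y_0)\}$, and let $\Sigma=\partial B(y_0,\varrho)$. For $(x,y)$ near $(x_0,y_0)$, every path from $x$ to $y$ crosses $\Sigma$. Hence
$$d(x,y)=\min_{z\in\Sigma}\big(d(x,z)+d(y,z)\big).\tag{9}$$
Let $Z_0$ be the compact set of minimisers at $(x_0,y_0)$. Each $z\in Z_0$ is an interior point of a minimising geodesic from $x_0$ to $y_0$, so $d$ is smooth near $(x_0,z)$. It is also smooth near $\{y_0\}\times\Sigma$.

Put $f(x,z)=d(x,z)$ and $h(y,z)=d(y,z)$. In coordinates, $w$ is the covector $d_xf$. It has unit length for the dual metric, so (a) holds.

For (b), consider the map $W(x,z)=(x,w(x,z))$. It sends a neighbourhood of $\{x_0\}\times Z_0$ in $M\times\Sigma$ to the unit cotangent bundle. Both spaces have dimension $2n-1$. Identifying vectors with covectors, we have
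$$w(x_0,z)=-\frac{\log_{x_0}z}{|\log_{x_0}z|}.$$
Since $d(x_0,\cdot)$ is constant on $Z_0$, the map $W$ is injective on $\{x_0\}\times Z_0$.

As a function of $z\in M$, the displayed expression has a differential whose kernel is the tangent line to the geodesic from $x_0$. For $z\in Z_0$, this geodesic continues to $y_0$, so it is orthogonal to $\Sigma$. Thus $W$ is a local diffeomorphism at every point of $\{x_0\}\times Z_0$. Being injective on this compact set, it is a diffeomorphism on some open neighbourhood $O$ of it.

Choose a compact neighbourhood $Z$ of $Z_0$ in $\Sigma$, and a ball $X$, with $\bar X\times Z\subset O$. Take $X$ and $Y$ so small that all minimisers in (9) lie in $Z$, and $h$ is smooth near $\bar Y\times\Sigma$.

Write $W^{-1}(x,w)=(x,\zeta(x,w))$. Multiply $d(y,\zeta(x,w))$ by a smooth cutoff which is compactly supported in $W(O)$ and equals $1$ on $W(\bar X\times Z)$. Extend the product to nonzero covectors by homogeneity of degree zero. Finally, multiply by a smooth function of $|w|_x$ which is supported in $(1/2,2)$ and equals $1$ at $1$. The result is a function $\tilde h$ satisfying (b). ∎

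**The estimates.** Fix $y_0$. By a smooth partition of unity on $K$, it suffices to estimate
$$\Phi(y)=\int_X c(x,y)\,q(x)\,dx$$
for $y$ near $y_0$. Here $X$ is a small coordinate ball about some point $x_0$. The function $q$ is $p$ times a fixed smooth function with compact support in $X$.

If $x_0=y_0$, then $c$ is smooth and the estimates are immediate. Otherwise, use Lemma 3 and put $\Phi_\varepsilon=\frac12\int u_\varepsilon^2\,q\,dx$. Then $\Phi_\varepsilon\to\Phi$, and $\|\Phi_\varepsilon\|_{C^1}\le C\|q\|_\infty$. Proposition 2 gives
$$|\Phi_\varepsilon''|=\Big|\int\big(u_\varepsilon u_\varepsilon''+(u_\varepsilon')^2\big)q\,dx\Big|\le C\|q\|_\infty .$$
If $q$ is Lipschitz, an integration by parts also gives
$$|\Phi_\varepsilon'''|=\Big|\int\Big[(3u_\varepsilon'u_\varepsilon''+u_\varepsilon E_\varepsilon)\,q-A_\varepsilon\cdot\nabla_x(u_\varepsilon q)\Big]dx\Big|\le C\|q\|_{C^{0,1}} .$$
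These bounds hold in every direction. By polarisation they bound the full second and third derivatives. Letting $\varepsilon\to0$, we obtain
$$\|\Phi\|_{C^{1,1}(Y)}\le C\|q\|_\infty,\qquad\|\Phi\|_{C^{2,1}(Y)}\le C\|q\|_{C^{0,1}}.\tag{10}$$

If $q$ is continuous, approximate it uniformly by smooth functions. By (10), their transforms form a Cauchy sequence in $C^2$. So $\Phi\in C^2$.

If $q\in C^{0,\alpha}$, let $q_\tau$ be its mollification at the small scale $\tau=|y_1-y_2|$. Apply the first bound of (10) to $q-q_\tau$, and the second to $q_\tau$:
$$|D^2\Phi(y_1)-D^2\Phi(y_2)|\le C\|q-q_\tau\|_\infty+C\tau\|q_\tau\|_{C^{0,1}}\le C\tau^\alpha\|q\|_{C^{0,\alpha}} .$$
Covering $\bar\Omega$ by finitely many neighbourhoods of points $y_0$ proves parts 1 and 2.

**Optimality.** Let $M$ be the flat Klein bottle obtained from $\mathbb R^2$ by the identifications $(s,t)\sim(s+1,-t)\sim(s,t+1)$. A fundamental domain is $[0,1]\times[-\frac12,\frac12]$.

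Take $y=(0,\tau)$ with $0\le\tau\le\frac14$, and put $P_\pm(t)=\operatorname{dist}(t\pm\tau,\mathbb Z)^2$. On the fundamental domain,
$$d\big((s,t),y\big)^2=\min\{s^2+P_-,\ (1-s)^2+P_+\}.$$
We use $\min\{A,B\}=\frac12(A+B-|A-B|)$ and $\int P_\pm\,dt=\frac1{12}$, together with
$$\int_0^1|2s-1+\beta|\,ds=\frac{1+\beta^2}{2}\qquad(|\beta|\le1).$$
These give
$$2F_1(y)=\frac16-\frac14\int_{-1/2}^{1/2}(P_--P_+)^2\,dt .$$
The function $P_--P_+$ is odd. It equals $-4t\tau$ on $[0,\frac12-\tau]$, and $(1-2\tau)(2t-1)$ on $[\frac12-\tau,\frac12]$. The integral is therefore $\frac43\tau^2(1-2\tau)^2$. By reflection symmetry,
$$F_1(0,\tau)=\frac1{12}-\frac{\tau^2}{6}+\frac23|\tau|^3-\frac23\tau^4,\qquad|\tau|\le\tfrac14 .$$
This function is not three times differentiable at $0$. Taking a product with a flat torus gives an example in every dimension $n\ge2$. ∎

The gain of two derivatives is also optimal for each $\alpha$. Indeed, on $\mathbb R/\mathbb Z$ one has $F_p''(y)=\int p-p(y+\frac12)$.

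## 5. Explicit semiconvexity

From now on assume (G), and put $k=\pi/(2r)$. We use the following standard facts of comparison geometry [3, 5].

* **(G1)** Open balls of radius at most $r$ are strongly convex. By Rauch's theorem, $\log_y$ is $\frac\pi2$-Lipschitz on $B(y,r)$.
* **(G2)** Write $\ell=d(x,y)$. For $\ell<2r$, the function $c$ is smooth and $\operatorname{Hess}_yc\ge k\ell\cot k\ell$. Everywhere, $\operatorname{Hess}_yc\le\kappa\ell\coth\kappa\ell$, in the weak sense at cut points. At zero, $t\cot t$ and $t\coth t$ are read as $1$.
* **(G3)** If $z_1,z_2\in B(x,R)$ are not cut points of $x$, then
$$d(z_1,z_2)\le\sigma(\kappa R)\,|\log_xz_1-\log_xz_2|.$$
This is Toponogov's hinge theorem, combined with the Lipschitz bound for the exponential map in constant curvature $-\kappa^2$.

We also use **Afsari's theorem** [1, Theorem 2.1]: a probability measure supported in $B(o,\rho)$, with $\rho<r$, has a unique barycentre, and this barycentre lies in $B(o,\rho)$.

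**Lemma 4.** Let $R\ge2r$, and put
$$L=\frac{\pi R}{2r}\,\sigma(\kappa R),\qquad N=2n\,\kappa R\coth\kappa R .$$
Let $\psi\in C_c^\infty(M)$, and let $p$ be measurable with $0\le p\le\psi$. On the open set of points $y$ such that $\operatorname{supp}\psi\subset B(y,R)$,
$$\operatorname{Hess}F_p\ge-L^2\int_M\big(N\psi+R|\nabla\psi|\big)\,d\mathrm{vol}.$$

*Proof.* Let $\gamma$ be a unit-speed geodesic, and put $u(x,s)=c(x,\gamma(s))$. We claim that, in distributions on $\{(x,s):d(x,\gamma(s))<R\}$,
$$N-\Delta_xu\ge0,\qquad\partial_s^2u\ge-L^2(N-\Delta_xu).\tag{11}$$
The claim is local, so we work near one point $(x_0,s_0)$. Put $t=r/R\le\frac12$. Then
$$u(x,s)=\min_{z\in M}\big(f(x,z)+h(s,z)\big),\qquad f=\frac{c(x,z)}{1-t},\quad h=\frac{c(\gamma(s),z)}t .$$
The minimisers are the points at fraction $t$ along minimising geodesics from $\gamma(s)$ to $x$. They are not cut points of $x$, and they satisfy $d(x,z)<R$ and $d(\gamma(s),z)<r$.

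Choose a small compact neighbourhood $Z$ of the set of minimisers at $(x_0,s_0)$. For $(x,s)$ near $(x_0,s_0)$, every $z\in Z$ has these three properties, and $Z$ contains all minimisers. So Section 2 applies, with covariant derivatives in $x$ and primes denoting $\partial_s$. Here
$$w=-\frac{\log_xz}{1-t},\qquad v=-\frac{\langle\log_{\gamma(s)}z,\dot\gamma(s)\rangle}{t}.$$
By (G1) and (G3), for $z_1,z_2\in Z$,
$$|v_1-v_2|\le\frac\pi{2t}\,d(z_1,z_2)\le L|w_1-w_2|.$$
Hence $\varepsilon^{-1}\operatorname{Var}v\le L^2\operatorname{tr}Q$. By (G2), $h''\ge0$ and $\Delta_xf\le N$. Equations (2) and (3) now give
$$0\le\operatorname{tr}Q\le N-\Delta_xu_\varepsilon,\qquad u_\varepsilon''\ge-L^2\operatorname{tr}Q\ge-L^2(N-\Delta_xu_\varepsilon).$$
Letting $\varepsilon\to0$ proves (11).

Suppose first that $p$ is smooth. Test the second inequality of (11) against $p(x)\phi(s)$, where $\phi\ge0$ is a test function. By the first inequality, we may replace $p$ by $\psi$ on the right-hand side. Integrate by parts in $x$, and use $|\nabla_xu|\le R$. This gives the stated bound.

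For measurable $p$, approximate in $L^1$ by smooth functions lying between $0$ and $\psi$. Their Fréchet functions converge locally uniformly, so the bound persists. ∎

**Proof of Theorem B.** Note that $D\ge2r$. Apply Lemma 4 with the constant function $\psi=\eta/\mathrm{vol}(M)$ and any $R>D$. As $R\downarrow D$,
$$L^2N\to\frac{\pi^2}2\,n\,(D/r)^2\,\sigma(2\kappa D)\le\Lambda .\qquad∎$$

For noncompact manifolds we need a weighted version.

**Lemma 5.** Put $\lambda=(n+1)\kappa+1$. Let $p$ be continuous, with $0\le p\le\eta\,e^{-\lambda d(o,\cdot)}$. Then $F_p\in C^2(M)$. On each ball $B(o,R_0)$ we have $|F_p|+|\operatorname{Hess}F_p|\le C\eta$, with $C$ independent of $p$ and $\eta$.

*Proof.* Write $p=\sum_{j\ge0}p_j$, where $p_j=p\cdot(1-|d(o,\cdot)-j|)_+$. Each $F_{p_j}$ is $C^2$ by Theorem A.

Choose smooth functions $0\le\psi_j\le1$, supported in $B(o,j+2)$ and equal to $1$ on $B(o,j+1)$, with $|\nabla\psi_j|\le2$. Apply Lemma 4 to $p_j\le\eta e^{-\lambda(j-1)}\psi_j$, with $R=j+2+R_0+2r$. We have
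$$L^2(N+2R)\le C(1+j)^3e^{2\kappa j}.$$
Bishop's inequality gives
$$\mathrm{vol}\,B(o,j+2)\le C(1+j)^ne^{(n-1)\kappa j}.$$
Therefore $\operatorname{Hess}F_{p_j}\ge-C\eta(1+j)^{n+3}e^{-j}$ on $B(o,R_0)$.

An upper bound of the same size follows from (G2). Bounds of this size for $F_{p_j}$ and $\nabla F_{p_j}$ are immediate. So the series $\sum F_{p_j}$ converges in $C^2(B(o,R_0))$, with norm at most $C\eta$. ∎

## 6. Gibbs barycentres

We first record a localisation estimate. Let $\mu$ be a probability measure with finite second moment, and let $\ell=d(o,y)$. Since $d(x,y)\ge|\ell-d(o,x)|$,
$$F_\mu(y)-F_\mu(o)\ge\frac{\ell^2}2-\ell\int d(o,x)\,\mu(dx).$$
Hence barycentres exist, and every barycentre $m$ satisfies
$$d(o,m)\le2\int d(o,x)\,\mu(dx).\tag{12}$$

The next lemma is part of Afsari's argument [1]. We include a short proof.

**Lemma 6.** If a probability measure $\mu$ is supported in $B(o,\rho)$ with $\rho<r$, then $\operatorname{Hess}F_\mu$ is positive definite at its barycentre $m$.

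*Proof.* On $B(o,r)$, the function $\varphi=\cos(k\,d(o,\cdot))$ is smooth and positive. By Hessian comparison, $\operatorname{Hess}\varphi\le-k^2\varphi$.

Let $x\in\operatorname{supp}\mu$ and $\ell=d(m,x)<\pi/k$. The minimising geodesic from $m$ to $x$ stays in $B(o,r)$. Sturm comparison along it gives
$$0<\varphi(x)\le\varphi(m)\cos k\ell+\frac{\sin k\ell}{k\ell}\,\langle\nabla\varphi(m),\log_mx\rangle .$$
Multiply by $k\ell/\sin k\ell$ and integrate. Since $\int\log_mx\,d\mu=-\nabla F_\mu(m)=0$, we obtain $\int k\ell\cot k\ell\,d\mu>0$. The lemma follows from (G2). ∎

### Proof of Theorem C

Normalise $\min U=0$, and let $p_T$ be the density of $\pi_T$. The set $\{U=0\}$ is compact, so it lies in $B=B(o,\rho)$ for some $\rho<r$. Choose a continuous function $0\le\chi\le1$, compactly supported in $B$ and equal to $1$ near $\{U=0\}$.

On the support of $1-\chi$ we have $U\ge a'(1+d(o,\cdot))$ for some $a'>0$. Also,
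$$\int e^{-U/T}\,d\mathrm{vol}\ge e^{-a'/(2T)}\,\mathrm{vol}\{U<a'/2\}.$$
Thus, for $T\le a'/\lambda$, the measure $\pi_T$ is well defined and
$$(1-\chi)p_T\le Ce^{-a'/(2T)}\,e^{-\lambda d(o,\cdot)}.\tag{13}$$
By Theorem A and Lemma 5, the function
$$F_{\pi_T}=F_{\chi p_T}+F_{(1-\chi)p_T}$$
is $C^2$. The second summand and its Hessian tend to zero locally uniformly as $T\to0$.

Let $T_j\to0$. After passing to a subsequence, $\chi p_{T_j}\mathrm{vol}$ converges weakly to a probability measure $\mu$ supported in $\{U=0\}$. Then $F_{\pi_{T_j}}\to F_\mu$ locally uniformly. Since $c$ is smooth near $\bar B\times\bar B$, the Hessians converge uniformly on $B$.

By Afsari's theorem, $\mu$ has a unique barycentre $m$, and $m\in B$. By (12) and (13), all barycentres of the $\pi_{T_j}$ lie in one compact set. So the sets of barycentres converge to $\{m\}$.

By Lemma 6, there is a convex ball about $m$ on which $\operatorname{Hess}F_{\pi_{T_j}}$ is positive definite for large $j$. This ball eventually contains all barycentres of $\pi_{T_j}$, so there is only one.

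Thus every sequence $T_j\to0$ has a subsequence along which the conclusions eventually hold. They therefore hold for all sufficiently small $T$. If $\{U=0\}=\{x^*\}$, then always $m=x^*$, so $\hat x_T\to x^*$.

For the last assertion, take the unit sphere $S^n$, with $r=\pi/2$ and $U(x)=-x_0^2$. The two minimisers of $U$ lie in a closed hemisphere. The antipodal map preserves $\pi_T$ and has no fixed point, so the barycentre is never unique. ∎

### Proof of Theorem D

The Bishop–Gromov inequality gives
$$\mathrm{vol}\,B(x^*,\delta')\ge\Big(\frac{\delta'}{\sigma(\kappa D)D}\Big)^n\mathrm{vol}(M).$$
Therefore, outside $B(x^*,\delta)$ and for $T\le T_*$,
$$\mathrm{vol}(M)\,p_T\le\Big(\frac{\sigma(\kappa D)D}{\delta'}\Big)^ne^{-U_\delta/(2T)}\le\eta:=\min\Big\{\frac1{4\Lambda},\frac{\delta}{3D}\Big\}.$$
By (12), every barycentre lies within distance $2(\delta+\eta D)<3\delta$ of $x^*$.

If $x\in B(x^*,\delta)$ and $y\in B(x^*,3\delta)$, then $k\,d(x,y)\le\pi/4$. So $\operatorname{Hess}_yc\ge\pi/4$ by (G2). The ball $B(x^*,\delta)$ carries mass at least $1-\eta$, and Theorem B applies to the rest of $\pi_T$. Since $\Lambda\ge20$, on $B(x^*,3\delta)$ we get
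$$\operatorname{Hess}F_{\pi_T}\ge\frac\pi4(1-\eta)-\Lambda\eta\ge\frac\pi4\cdot\frac{79}{80}-\frac14>\frac12 .$$
This ball is convex, so the barycentre is unique.

**The order $1/n$ is optimal.** On the unit sphere $S^n\subset\mathbb R^{n+1}$, take
$$U(x)=1+x_0-2x_0^3=(1-x_0)(1+2x_0+2x_0^2).$$
Its unique minimiser is the pole $e=(1,0,\dots,0)$, and this minimiser is nondegenerate. We may take $\kappa=0$, $r=\pi/2$ and $D=\pi$, with $\delta$, $\delta'$ and $U_\delta$ independent of $n$. So the barycentre is unique for $T\le c_0/n$, where $c_0>0$ is an absolute constant. We show that, for all large $n$, uniqueness fails at some $T<4/n$.

Put
$$\Gamma(T)=F_{\pi_T}(e)-F_{\pi_T}(-e)=-\pi\int\arcsin(x_0)\,\pi_T(dx).$$
This function is continuous, and it tends to $-\pi^2/2$ as $T\to0$. It has the same sign as
$$\int_0^1\arcsin(t)\,\sinh\Big(\frac{t-2t^3}{T}\Big)\,(1-t^2)^{n/2-1}\,dt .$$
Set $T=4/n$ and let $n\to\infty$.

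* On $[1/\sqrt2,1]$, the integrand has absolute value at most $\frac\pi2e^{n/4}2^{-n/2}$, which tends to zero.
* On $[0,1/\sqrt2]$, the integrand is nonnegative.
* On $[0.1,0.2]$, it tends uniformly to $+\infty$. Indeed, there $(t-2t^3)/4\ge0.024$, while $-\frac12\log(1-t^2)\le0.021$.

Hence $\Gamma(4/n)>0$ for large $n$, and so $\Gamma(T)=0$ for some $T\in(0,4/n)$.

At this temperature, a unique barycentre would be fixed by every orthogonal map fixing $e$. It would therefore be $e$ or $-e$. But $F_{\pi_T}$ takes the same value at these two points, which contradicts uniqueness. ∎

## References

[1] B. Afsari, Riemannian $L^p$ center of mass: existence, uniqueness, and convexity, *Proc. Amer. Math. Soc.* 139 (2011), 655–673.

[2] Y. Cao, Uniform limit theorems for diffusion means on compact Riemannian manifolds, arXiv:2601.02832.

[3] J. Cheeger and D. Ebin, *Comparison Theorems in Riemannian Geometry*, North-Holland, 1975.

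[4] H. Chen, Riemannian radial distributions on Riemannian symmetric spaces: optimal rates of convergence for parameter estimation, arXiv:2405.07852.

[5] I. Chavel, *Riemannian Geometry: A Modern Introduction*, 2nd ed., Cambridge University Press, 2006.

[6] T. Hotz, H. Le and A. T. A. Wood, Central limit theorem for intrinsic Fréchet means in smooth compact Riemannian manifolds, arXiv:2210.17191.

[7] Y. Nakabayashi, Gaussian fluctuations of the gradient of the Fréchet function and nonstandard asymptotics of sample Fréchet means, arXiv:2610.28301.

[8] R. Qiu, Y. Yao and Z. Yu, Moving cut loci and Gaussian fluctuations of intrinsic Huber means on compact Riemannian manifolds, arXiv:2611.15177.

[9] S. Said, Statistical models and probabilistic methods on Riemannian manifolds, arXiv:2101.10855.

[10] S. Said and J. H. Manton, The Riemannian barycentre as a proxy for global optimisation, arXiv:1902.03885.
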